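\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbT}{\mathbb T}
\newcommand{\bbE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ud}{\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sS}{\mathsf S}
\newcommand{\uin}{u^{\mathrm{in}}}

\begin{document}

\title{Algebraic lifespan of the rapidly rotating shallow water flows\\ and their non-convergence toward the inertial oscillations}
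\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng and Tadmor proved that two-dimensional compressible flows in which rotation dominates pressure stay smooth and nearly time-periodic for a time of order $\ln(1/\delta)$, where $\delta$ is the Rossby number divided by the squared Froude number. We determine whether this time scale is optimal. For the shallow water and the isentropic Euler equations it is not: large ill-prepared data give smooth solutions for a time of order $\delta^{-1}\ln(1/\delta)$. On this whole interval the flow is an inertial oscillation whose envelope solves a linear Schr\"odinger equation of Young--Ben Jelloul type. As a corollary, the periodic approximation holds for $t=o(1/\delta)$ and fails at times of order $1/\delta$. For variable entropy, in contrast, the logarithmic time of the Cheng--Tadmor estimate cannot be improved.
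\end{abstract}

\section{Introduction}

\subsection{Inertial oscillations of rapidly rotating fluids}
We consider the rotating compressible Euler equations
\begin{equation}\label{main}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_tu+u\cdot\nabla u+\frac1\tau u^\perp+\frac1{\sigma^2}\frac{\nabla p}{\rho}=0,\\
&\partial_tS+u\cdot\nabla S=0,\qquad p=\frac1\gamma e^S\rho^\gamma,
\end{aligned}\right.
\end{equation}
on $\bbT^2=(\mathbb R/2\pi\mathbb Z)^2$. Here $\rho$, $u$ and $S$ are the density, the velocity and the entropy, $\gamma>1$ is fixed, and $u^\perp=(-u_2,u_1)$. The parameter $\tau$ is the Rossby number and $\sigma$ is the Froude (or Mach) number. We write $\rho=1+\sigma h$. The case $S=0$, $\gamma=2$ is the \emph{rotating shallow water system}, with surface elevation $h$. Rotation dominates pressure in the regime
\begin{equation}\label{regime}
0<\sigma\le1,\qquad \delta:=\frac{\tau}{\sigma^2}\ll1 .
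\end{equation}

We identify planar vectors with complex numbers, so that $u^\perp=iu$. If the pressure is dropped, the velocity is given by
\begin{equation}\label{inertial}
\uin\big(t,\,x+i\tau(e^{-it/\tau}-1)u_0(x)\big)=e^{-it/\tau}u_0(x).
\end{equation}
For small $\tau$ this \emph{inertial oscillation} is smooth for all time and $2\pi\tau$-periodic. Liu and Tadmor \cite{LT} found the exact threshold for its global regularity.

Cheng and Tadmor \cite{CT} studied how much of this survives when the pressure is restored. In the regime \eqref{regime}, for data bounded in $H^m$ with $m>5$, they showed that the solution stays within $O(\delta e^{Ct})$ in $H^{m-3}$ of a $2\pi\tau$-periodic correction of the pressureless flow. This gives existence, uniform bounds and approximate periodicity for
\begin{equation}\label{log}
t\lesssim\ln(1/\delta),
\end{equation}
for shallow water, isentropic gas and ideal gas alike.

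\subsubsection{Goal of this paper}
The factor $e^{Ct}$ comes from the Gr\"onwall inequality, in which the velocity gradient and the gradient of the sound speed are both of order one. Neither of them decays. We ask whether \eqref{log} is a property of the flow or only of the estimate, and how long approximate periodicity really lasts.

\subsection{Summary}
The results, stated in the next section, are the following.
\begin{itemize}
\item \textbf{Algebraic lifespan.} For constant entropy, the solution exists up to a time of order $\delta^{-1}\ln(1/\delta)$ (Theorem~\ref{thm1}). The data need not be small, balanced or symmetric, and the potential vorticity is arbitrary.
\item \textbf{The exact duration of approximate periodicity.} The same theorem justifies a Schr\"odinger equation for the envelope of the oscillation. It follows that the periodic approximation is valid when $\delta t\to0$ and invalid when $\delta t$ is a small constant (Corollary~\ref{cor}).
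\item \textbf{Optimality of the logarithm for variable entropy.} Arbitrarily weak entropy gradients can destroy the uniform bounds in a time $O(\ln(1/\delta))$ (Theorem~\ref{thm2}).
\end{itemize}

\subsection{Background}

\subsubsection{Waves without dispersion}
Our starting point is the work of Jo, Kim and Lee \cite{JKL} on the Boussinesq equations with equal rotation and buoyancy frequencies. In that case all the fast waves have a single frequency. They replace dispersive decay by an integration by parts in time, which meets no small divisor, and they deduce non-convergence from the persistence of the waves. They also show that this behavior survives a detuning whose accumulated phase is small.

The regime \eqref{regime} is another such detuning. The waves have the frequencies $\pm\tau^{-1}(1+\eps^2|\xi|^2)^{1/2}$ with $\eps=\tau/\sigma$, and at a fixed wave number the accumulated phase is of order $\delta t$. The single-frequency argument produces approximate solutions of any order. Their stability requires more, since a perturbation also contains wave numbers $|\xi|\gtrsim1/\eps$, and since the oscillating background resonantly couples its long waves to its geostrophic part. We reduce this resonance to an error that gains one derivative, and then remove that error by the single-frequency integration by parts.

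Several other tools are borrowed. Normal forms for Klein--Gordon equations go back to Shatah \cite{Sh}, and pseudo-differential energies for singular limits to Grenier \cite{Gr}. The vanishing of a coupling at a resonance is the transparency of Joly, M\'etivier and Rauch \cite{JMR}, used in a quasilinear setting by Texier \cite{Te}. In our problem the coupling vanishes to first order while the divisor vanishes to second order, so their quotient is unbounded.

\subsubsection{Previous works for the rotating shallow water system}
For comparable Rossby and Froude numbers, the quasi-geostrophic limit was studied by Embid and Majda \cite{EM} and by Babin, Mahalov and Nicolaenko \cite{BMN}. Limits with two independent small parameters are treated, on time intervals of order one, by Cheng, Ju and Schochet \cite{CJS} and by Duch\^ene, Duran and Msheik \cite{DDM}. Cheng and Xie \cite{CX} obtained global solutions on $\mathbb R^2$ for small data with uniform potential vorticity. For singularity formation see \cite{HX}. For general data in the regime \eqref{regime}, we know of no improvement of \eqref{log}.

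Envelope equations for near-inertial waves were derived formally by Young and Ben Jelloul \cite{YBJ} and, for shallow water with large depth variations, by Reznik, Zeitlin and Ben Jelloul \cite{RZB}. The cancellation of the cubic self-interaction is also known in the physical literature; see \cite{FKM}. Our contribution on this point is the rigorous justification.

\section{Main results}

\subsection{Algebraic lifespan for constant entropy}
Let $\Phi(\rho)=\rho^{\gamma-1}/(\gamma-1)$ be the enthalpy, and let $\partial=\frac12(\partial_1-i\partial_2)$, $\bar\partial=\frac12(\partial_1+i\partial_2)$. For a positive function $\rho$ we define, on complex-valued functions,
\begin{equation}\label{defH}
\cH_\rho A=-2\bar\partial\big(\Phi'(\rho)\,\partial(\rho A)\big)-i\nabla^\perp\Phi(\rho)\cdot\nabla A+\tfrac12\big(\Delta\Phi(\rho)\big)A .
\end{equation}
The three terms describe dispersion, advection by the geostrophic flow, and refraction by its vorticity. The operator is elliptic, and it is self-adjoint on $L^2(\rho\,\ud x)$ because $\dv(\rho\nabla^\perp\Phi(\rho))=0$. We write $\cH=\cH_{\rho_0}$.

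\begin{theorem}\label{thm1}
For every integer $k\ge3$ there is an integer $m>k$ with the following property. For every $M\ge1$ there are $c_0,\delta_0,C>0$, depending only on $k$, $M$ and $\gamma$, such that if $0<\sigma\le1$, $\delta\le\delta_0$ and
\begin{equation}\label{data}
S_0=0,\qquad \|(h_0,u_0)\|_{H^m}\le M,\qquad \rho_0=1+\sigma h_0\ge M^{-1},
\end{equation}
then \eqref{main} has a unique solution
\[
(h,u)\in C\big([0,c_0\delta^{-1}\ln(1/\delta)];H^m(\bbT^2)\big).
\]
On this interval it satisfies
\begin{equation}\label{approx}
\|h(t)-h_0\|_{H^k}+\big\|u(t)-e^{-it/\tau}e^{-i\delta t\cH}u_0\big\|_{H^k}\le C\delta(1+\delta t)^2 .
\end{equation}
\end{theorem}

\begin{remark}
We use more derivatives of the data than \cite{CT} and do not optimize $m$. We do not claim an upper bound for the lifespan.
\end{remark}

\subsection{Convergence for $\delta t\to0$ vs. non-convergence for $\delta t\sim1$}

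\begin{corollary}\label{cor}
Under the hypotheses of Theorem~\ref{thm1}, for small $\delta$ and $0\le t\le1/\delta$,
\begin{equation}\label{drift}
\big\|u(t)-\uin(t)+i\delta t\,e^{-it/\tau}\cH u_0\big\|_{H^k}\le C(\delta+\delta^2t^2).
\end{equation}
In particular, $\sup_{t\le t_\delta}\|u-\uin\|_{H^k}\to0$ as $\delta\to0$ whenever $\delta t_\delta\to0$.

In contrast, fix $\sigma$ and data with $\cH u_0\ne0$. Then for every sufficiently small $T>0$ and every family $\widetilde u_\delta$ of $2\pi\tau$-periodic vector fields,
\begin{equation}\label{nonconv}
\liminf_{\delta\to0}\ \sup_{0\le t\le T/\delta}\|u(t)-\widetilde u_\delta(t)\|_{L^2}\ge\frac T4\|\cH u_0\|_{L^2}.
\end{equation}
\end{corollary}

\begin{remark}
If $h_0=0$, then $\cH=-\frac12\Delta$, and \eqref{nonconv} applies to every non-constant $u_0$.
\end{remark}

\subsection{Optimality of the logarithm for variable entropy}

\begin{theorem}\label{thm2}
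Let $\sigma=1$, so that $\delta=\tau$, and let $m\ge3$ be an integer. Let $S_*=S_*(x_1)$ be any smooth non-constant periodic function, and set
\[
p_*=\frac{e^{S_*}}\gamma,\qquad \lambda=\max\frac{|p_*'|}{\sqrt{\gamma p_*}},\qquad t_\delta=\frac{2m-3}{\lambda}\ln\frac1\delta .
\]
For all small $\delta$ there are smooth data with $\|(\rho_0-1,u_0,S_0-S_*)\|_{H^m}\le C\delta$ whose solution, with maximal existence time $t_{\max}$, satisfies
\[
\sup_{0\le t<\min(t_\delta,t_{\max})}\|(p,u,S)(t)\|_{H^3}\ge\delta^{-1}.
\]
\end{theorem}

\begin{remark}
Thus for the ideal gas the uniform bounds of \cite{CT} cannot be extended beyond \eqref{log}, whatever the Sobolev regularity of the data. The theorem does not assert that a singularity forms. The mechanism is the classical convective instability; see \cite{GLZD} for its role in rotating thermal shallow water flows.
\end{remark}

\section{Preliminaries}

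\subsection{Rescaling and local well-posedness}
Away from vacuum, \eqref{main} is symmetrizable hyperbolic. Data in $H^m$, $m\ge3$, therefore give a unique local solution in $C_tH^m$. It continues as long as its $W^{1,\infty}$ norm stays bounded and the density stays away from zero \cite{Ma}.

Until Section~\ref{sec5} we take $S=0$. Set
\[
\eps=\frac\tau\sigma=\sigma\delta\le\delta,\qquad s=\frac t\tau,\qquad T=\eps^2s=\delta t,\qquad v=\sigma u .
\]
Then \eqref{main} becomes
\begin{equation}\label{scaled}
\partial_s\rho+\eps\dv(\rho v)=0,\qquad \partial_sv+v^\perp+\eps\big(v\cdot\nabla v+\nabla\Phi(\rho)\big)=0,
\end{equation}
and the data $(\rho_0,\sigma u_0)$ are bounded in $H^m$ uniformly in $\sigma$. Let $\kappa=(\gamma-1)/2$ and $n=\rho^\kappa/\kappa$. The vector $W=(n,v_1,v_2)$ solves
\begin{equation}\label{sym}
\partial_sW+\cJ W+\eps B(W,W)=0,\qquad B(W,w)=v\cdot\nabla w+\kappa n\,\Gamma(\nabla)w,
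\end{equation}
where
\[
\cJ=\begin{pmatrix}0&0&0\\0&0&-1\\0&1&0\end{pmatrix},\qquad
\Gamma(\eta)=\begin{pmatrix}0&\eta_1&\eta_2\\\eta_1&0&0\\\eta_2&0&0\end{pmatrix}.
\]
The next proposition is proved in the Appendix.

\begin{proposition}\label{prop_app}
For all integers $r,N\ge3$ there is $m$ such that the following holds under \eqref{data}, for small $\eps$. There is a pair $(\rho^a,v^a)$, defined for $0\le T\le\ln(1/\eps)$ and equal to $(\rho_0,\sigma u_0)$ at $s=0$, such that $W^a=(n^a,v^a)$ with $n^a=(\rho^a)^\kappa/\kappa$ satisfies
\begin{enumerate}
\item[(i)] $\partial_sW^a+\cJ W^a+\eps B(W^a,W^a)=O(\eps^N)$;
\item[(ii)] $W^a=(\underline n,\underline v)+O(\eps)$, where $\underline n=\underline n(T,x)\ge C^{-1}$, $\underline v=e^{-is}A(T,x)$, and $\underline n$, $A$, $\partial_T\underline n$, $\partial_TA$ are $O(1)$;
\item[(iii)] $(\rho^a,v^a)=(\rho_0,\sigma e^{-is}e^{-iT\cH}u_0)+O(\eps(1+T)^2)$.
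\end{enumerate}
All bounds are in $H^r$, with constants depending only on $r,N,M,\gamma$.
\end{proposition}

\subsection{Pseudo-differential operators}
Let $\sS^\mu$ be the class of matrix symbols with $|\partial_x^\alpha\partial_\eta^\beta q(x,\eta)|\le C_{\alpha\beta}\langle\eta\rangle^{\mu-|\beta|}$, and put
\[
\Op(q)w=\sum_{\xi\in\mathbb Z^2}e^{ix\cdot\xi}q(x,\eps\xi)\widehat w(\xi),\qquad \Lambda=(1-\eps^2\Delta)^{1/2}.
\]
We use the following standard facts \cite{Zw}, all uniform in $\eps\in(0,1]$. If $q\in\sS^\mu$ and $q'\in\sS^{\mu'}$, then $\Lambda^{-\nu}\Op(q)\Lambda^{\nu-\mu}$ is bounded on $L^2$ for each $\nu$, and
\begin{equation}\label{calc}
\begin{aligned}
\Op(q)\Op(q')&\in\Op(qq'-i\eps\,\partial_\eta q\cdot\partial_xq')+\eps^2\Op(\sS^{\mu+\mu'-2}),\\
\Op(q)^*&\in\Op(q^*)+\eps\Op(\sS^{\mu-1}).
\end{aligned}
\end{equation}
An operator of this form with $\eps=1$ is said to have \emph{standard order} $\mu$. If $\mu\ge0$ and $q\in\sS^\mu$, then $\Op(q)$ has standard order $\mu$ uniformly in $\eps$. We also need the Kato--Ponce and the Calder\'on--Coifman--Meyer commutator estimates \cite[Section 3.6]{Ta}:
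\begin{equation}\label{comm}
\begin{aligned}
\|[\langle\nabla\rangle^k,f]g\|_{L^2}&\le C\big(\|f\|_{W^{1,\infty}}\|g\|_{H^{k-1}}+\|f\|_{H^k}\|g\|_{L^\infty}\big),\\
\|[\Theta,f]\partial_jg\|_{L^2}&\le C\|f\|_{W^{1,\infty}}\|g\|_{L^2},
\end{aligned}
\end{equation}
where $\Theta$ has standard order $0$.

Only finitely many seminorms of the symbols enter below, and their number depends only on $k$. We fix $N=3k+5$ and a correspondingly large $r=r(k)$ in Proposition~\ref{prop_app}. We write $E=\cO(\eps^j)$ if
\[
|\langle Ew,w'\rangle|\le C\eps^j\|\Lambda^kw\|_{L^2}\|\Lambda^kw'\|_{L^2}.
\]
An operator with norm $O(\eps^j)$ on $L^2$ is $\cO(\eps^j)$.

\subsection{Linear theory}

\subsubsection{The linearized equations}
From here to the end of the proof of Proposition~\ref{prop_energy}, $n$, $v$, $\rho$ stand for $n^a$, $v^a$, $\rho^a$, and $c=\kappa n$ is the sound speed. We regard $v$ as a real vector, and operators act on $\mathbb C^3$-valued functions. The linearization of \eqref{sym} at $W^a$ is $\partial_s+L$, where
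\[
L=\cJ+\eps\cL,\qquad \cL w=B(W^a,w)+B(w,W^a).
\]
We have exactly $L=\Op(i\alpha)+\eps b$ and $L^*=-\Op(i\alpha)+\eps b'$, with
\[
\alpha=v\cdot\eta+a,\qquad a=c\,\Gamma(\eta)-i\cJ,\qquad
b=\begin{pmatrix}\kappa\dv v&\nabla n^\top\\ \kappa\nabla n&\nabla v\end{pmatrix},\qquad b'=b^\top-\dv v-\Gamma(\nabla c).
\]
Here $(\nabla v)_{ij}=\partial_jv_i$. Note that
\begin{equation}\label{bb}
b+b'=\Gamma(\nabla n)+\beta,\qquad
\beta=\begin{pmatrix}(2\kappa-1)\dv v&0\\0&\nabla v+\nabla v^\top-\dv v\end{pmatrix}.
\end{equation}

For a family of operators $\Sigma(s)$, define
\[
\cD\Sigma=\partial_s\Sigma-\Sigma L-L^*\Sigma .
\]
The derivative of $\langle\Sigma w,w\rangle$ along the linearized flow is $\langle(\cD\Sigma)w,w\rangle$. For $q\in\sS^\mu$, \eqref{calc} gives
\begin{equation}\label{Dq}
\begin{gathered}
\cD\Op(q)\in\Op\big(\partial_sq+i[a,q]+\eps\cQ q\big)+\eps^2\Op(\sS^\mu),\\
\cQ q=\partial_\eta\alpha\cdot\partial_xq-\partial_\eta q\cdot\partial_x\alpha-qb-b'q\in\sS^\mu .
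\end{gathered}
\end{equation}
We call $q$ \emph{slow} if $q$ and $\eps^{-1}\partial_sq$ are bounded in its symbol class. By Proposition~\ref{prop_app}(i),
\begin{equation}\label{ns}
\partial_sn=-\eps(v\cdot\nabla n+c\dv v)+O(\eps^2).
\end{equation}
Thus the symbols below that are built from $n$, $A$ and their spatial derivatives are slow.

\subsubsection{Eigenvalues and eigenprojections of the symbol $a$}
The Hermitian matrix $a$ has the simple eigenvalues $j\omega$, $j\in\{-1,0,1\}$, where $\omega=(1+c^2|\eta|^2)^{1/2}$. Its eigenprojections
\[
\Pi_0=I-\frac{a^2}{\omega^2},\qquad \Pi_{\pm1}=\frac{a^2\pm\omega a}{2\omega^2}
\]
are slow symbols in $\sS^0$. Let $P=e^{\pi\cJ}=\operatorname{diag}(1,-1,-1)$. Since $Pa(-\eta)P=a(\eta)$, we have
\begin{equation}\label{proj}
P\,\Pi_j(-\eta)P=\Pi_j(\eta),\qquad \Pi_0|_{\eta=0}=\operatorname{diag}(1,0,0).
\end{equation}

\section{Proof of Theorem~\ref{thm1}}
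The usual energy grows at the rate $O(\eps)$ in the variable $s$. We construct an equivalent energy whose rate is $O(\eps^2)$.

\begin{proposition}\label{prop_energy}
For small $\eps$ and $0\le\eps^2s\le\ln(1/\eps)$, there are symmetric operators $\Sigma(s)$ such that
\begin{gather}
C^{-1}\|\Lambda^kw\|_{L^2}^2\le\langle\Sigma w,w\rangle\le C\|\Lambda^kw\|_{L^2}^2,\label{E1}\\
\cD\Sigma=\cO(\eps^2),\label{E2}\\
|\re\langle\Sigma B(w,w),w\rangle|\le C\|w\|_{H^k}^3\quad\text{for real }w\in H^{k+1}.\label{E3}
\end{gather}
\end{proposition}

\begin{proof}
We take for $\Sigma$ the symmetric part of a sum $\Sigma_0+\Sigma_1+\Sigma_2+\Sigma_3$. Since $\cD$ commutes with taking adjoints, it suffices to prove \eqref{E2} for the sum itself. Each of the first four steps constructs one term.

\medskip
\noindent\textbf{Step 1. An energy adapted to the density}

\noindent Let $q_0=\rho\,\omega^{2k}$ and $\Sigma_0=\Op(q_0I)$. Write $\{f,g\}=\partial_\eta f\cdot\partial_xg-\partial_\eta g\cdot\partial_xf$. From \eqref{bb} and the identity $c\nabla\rho=\rho\nabla n$ we get
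\[
\cQ q_0=\{v\cdot\eta,q_0\}+\omega^{2k}c\,\Gamma(\nabla\rho)+\rho\{a,\omega^{2k}\}-q_0\big(\Gamma(\nabla n)+\beta\big)
=\{v\cdot\eta,q_0\}+F_0-q_0\beta,
\]
where $F_0=\rho\{a,\omega^{2k}\}$. Every first derivative $a'$ of $a$ satisfies $\Pi_ja'\Pi_j=j\omega'\Pi_j$. Hence
\begin{equation}\label{diag}
\Pi_jF_0\Pi_j=j\rho\{\omega,\omega^{2k}\}\Pi_j=0 .
\end{equation}
The other two terms of $\cQ q_0$ are linear in $v$. By \eqref{ns}, so is the scalar symbol $\eps^{-1}\partial_sq_0$, up to $O(\eps)$ in $\sS^{2k}$. In these three terms we replace $v$ by $\underline v$, whose components contain only the harmonics $e^{\pm is}$. This gives
\begin{equation}\label{step1}
\cD\Sigma_0=\eps\sum_{l=-1}^1e^{ils}\Op(F_l)+\cO(\eps^2),\qquad F_{\pm1}=f_{\pm1}I-q_0\beta_{\pm1}.
\end{equation}
The $F_l$ are slow in $\sS^{2k}$, the $f_{\pm1}$ are scalar, and the matrices $\beta_{\pm1}(T,x)$ are block diagonal like $\beta$.

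\medskip
\noindent\textbf{Step 2. Removal of the non-resonant interactions}

\noindent If $q$ is slow in $\sS^{2k}$ and $q=\Pi_jq\Pi_{j'}$, then \eqref{Dq} yields
\begin{equation}\label{homol}
\cD\big(\eps e^{ils}\Op(q)\big)=\eps e^{ils}\Op(i\,d_{ljj'}\,q)+\cO(\eps^2),\qquad d_{ljj'}=l+(j-j')\omega .
\end{equation}
The blocks with $l=0$ and $j=j'$ are absent from \eqref{step1}, by \eqref{diag}. Call $(l,j,j')$ \emph{resonant} if $l=\pm1$ and $j-j'=-l$. In this case $d_{ljj'}=l(1-\omega)$, which vanishes only at $\eta=0$. In all the remaining cases, $|d_{ljj'}|=1$ if $j=j'$, and $|d_{ljj'}|\ge\omega$ if $j\ne j'$.

Fix an even function $\chi\in C_c^\infty(\mathbb R^2)$ equal to $1$ near the origin. Set
\[
q_{ljj'}=i\,d_{ljj'}^{-1}\,\Pi_jF_l\Pi_{j'},
\]
with an additional factor $1-\chi(\eta)$ in the resonant cases, and with $q_{0jj}=0$. These symbols are slow in $\sS^{2k}$, and
\begin{equation}\label{acomm}
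[a,q_{ljj'}]=(j-j')\,\omega\,q_{ljj'}\in\sS^{2k}.
\end{equation}
For $\Sigma_1=\eps\sum e^{ils}\Op(q_{ljj'})$, \eqref{step1} and \eqref{homol} give
\begin{equation}\label{step2}
\cD(\Sigma_0+\Sigma_1)=\eps\sum_{\text{resonant}}e^{ils}\Op(g_{ljj'})+\cO(\eps^2),\qquad g_{ljj'}=-\chi q_0\Pi_j\beta_l\Pi_{j'} .
\end{equation}
From now on $g_{ljj'}$ is evaluated with $\underline n$ in place of $n$. This changes \eqref{step2} only by $\cO(\eps^2)$.

\medskip
\noindent\textbf{Step 3. A singular correction at the resonance}

\noindent An underline means that $(n,v)$ is replaced by $(\underline n,\underline v)$. Fix a resonant triple and write $g=g_{ljj'}$. Exactly one of $j,j'$ is zero and $\beta_l$ is block diagonal. Therefore \eqref{proj} gives
\[
g|_{\eta=0}=0,\qquad Pg(-\eta)P=g(\eta).
\]
Take an even $\widetilde\chi\in C_c^\infty(\mathbb R^2)$ equal to $1$ on the support of $\chi$. Then $g=\eta_1g_1+\eta_2g_2$, where
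\begin{equation}\label{gnu}
g_\nu=\widetilde\chi\,\underline\Pi_j\Big(\int_0^1(\partial_{\eta_\nu}g)(\theta\eta)\,\ud\theta\Big)\underline\Pi_{j'},\qquad Pg_\nu(-\eta)P=-g_\nu(\eta).
\end{equation}
Let $K\ge1$ be a constant, to be chosen independently of $\eps$. Let $R_\nu$ be the scalar Fourier multiplier $\xi_\nu/(K^2+|\xi|^2)$. It has standard order $-1$, and its norm on $L^2$ is at most $1/K$. Define
\[
G_\nu=e^{ils}\,\frac{1+\underline\omega}{il\,\underline c^2}\,g_\nu,\qquad
\Sigma_2=\sum_{\text{resonant}}\ \sum_{\nu=1}^2\Op(G_\nu)R_\nu .
\]
The $G_\nu$ are smooth, compactly supported in $\eta$, and independent of $K$. Hence
\begin{equation}\label{small2}
\|\Sigma_2\|_{L^2\to L^2}\le C/K,
\end{equation}
with $C$ independent of $K$. Other constants in Steps 3 and 4 may depend on $K$.

The operator $\Sigma_2$ carries no factor $\eps$, so we must compute $\cD\Sigma_2$ to second order. Since $R_\nu$ commutes with $\cJ$, we have the exact identity
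\begin{equation}\label{leib}
\cD\big(\Op(G_\nu)R_\nu\big)=\big(\cD\Op(G_\nu)\big)R_\nu+\eps\Op(G_\nu)[\cL,R_\nu].
\end{equation}
The commutator $[\cL,R_\nu]$ has standard order $-1$, because $R_\nu$ is scalar. We use the following observation: if $q$ is compactly supported in $\eta$ and $R$ has standard order $-1$, then
\begin{equation}\label{freeze}
\big\|\big(\Op(q)-q|_{\eta=0}\big)R\big\|_{L^2\to L^2}\le C\eps .
\end{equation}
Indeed, $\Op(q)-q|_{\eta=0}=\Op(\widetilde q)\cdot(-i\eps\nabla)$ with $\widetilde q=\int_0^1(\partial_\eta q)(\theta\eta)\,\ud\theta\in\sS^0$.

We expand the first term of \eqref{leib} by \eqref{Dq}. Since $\underline\omega^2-1=\underline c^2|\eta|^2$,
\[
\partial_sG_\nu+i[a,G_\nu]=-e^{ils}|\eta|^2g_\nu+\eps^2\partial_TG_\nu+i(c-\underline c)[\Gamma(\eta),G_\nu].
\]
The last symbol is $O(\eps)$ and vanishes at $\eta=0$. By \eqref{freeze}, it contributes $\cO(\eps^2)$ after composition with $R_\nu$. For the first symbol, $\eta=\eps\xi$ gives
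\[
-\sum_\nu\Op(|\eta|^2g_\nu)R_\nu=-\eps\Op(g)+\eps^2K^2\sum_\nu\Op(g_\nu)R_\nu .
\]
This cancels the corresponding term of \eqref{step2}, up to $\cO(\eps^2)$. What remains of \eqref{leib} is
\[
\eps\Op(\cQ G_\nu)R_\nu+\eps\Op(G_\nu)[\cL,R_\nu].
\]
Here we replace $\cQ,\cL$ by $\underline\cQ,\underline\cL$ and then apply \eqref{freeze}, each time with an error $\cO(\eps^2)$. We arrive at
\begin{equation}\label{step3}
\begin{gathered}
\cD(\Sigma_0+\Sigma_1+\Sigma_2)=\eps\cN+\cO(\eps^2),\\
\cN=\sum_{\text{resonant}}\sum_\nu\Big((\underline\cQ G_\nu)|_{\eta=0}\,R_\nu+G_\nu|_{\eta=0}\,[\underline\cL,R_\nu]\Big).
\end{gathered}
\end{equation}
The operator $\cN=\cN(s,T)$ is a trigonometric polynomial in $s$. Both $\cN$ and $\partial_T\cN$ have standard order $-1$, uniformly.

\medskip
\noindent\textbf{Step 4. Integration by parts in time at the single frequency}

\noindent Regard $s$ and $T$ as independent variables. We claim that
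\begin{equation}\label{odd}
P\,\cN(s+\pi,T)\,P=-\cN(s,T).
\end{equation}
For a symbol $q$, put $q^\dagger(s,\eta)=Pq(s+\pi,-\eta)P$. This operation preserves products, commutes with $\partial_x$, and anticommutes with $\partial_\eta$. Since $\underline v(s+\pi)=-\underline v(s)$ and $P\Gamma P=-\Gamma$, we have
\[
\underline\alpha^\dagger=\underline\alpha,\qquad \underline b^\dagger=-\underline b,\qquad (\underline b')^\dagger=-\underline b',\qquad P\underline\cL(s+\pi)P=-\underline\cL(s).
\]
By \eqref{gnu} and $l=\pm1$, we also have $G_\nu^\dagger=G_\nu$. It follows that $(\underline\cQ G_\nu)^\dagger=-\underline\cQ G_\nu$. Evaluating at $\eta=0$ proves \eqref{odd}.

Now define
\[
\cN^\sharp(s,T)=\frac12\int_0^\pi e^{\theta\cJ}\cN(s+\theta,T)e^{-\theta\cJ}\,\ud\theta,\qquad \Sigma_3(s)=\eps\cN^\sharp(s,\eps^2s).
\]
Applying $\partial_s+[\cJ,\cdot\,]$ to the integrand gives its $\theta$-derivative. So \eqref{odd} implies $\partial_s\cN^\sharp+[\cJ,\cN^\sharp]=-\cN$, and
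\[
\cD\Sigma_3=-\eps\cN-\eps^2\big(\cN^\sharp\cL+\cL^*\cN^\sharp\big)+\eps^3\partial_T\cN^\sharp=-\eps\cN+\cO(\eps^2).
\]
In the last equality, the derivative gained by $\cN^\sharp$ compensates the one in $\cL$. Together with \eqref{step3}, this proves \eqref{E2}.

\medskip
\noindent\textbf{Step 5. Coercivity and the nonlinear term}

\noindent The symbol $q_0^{1/2}$ is elliptic in $\sS^k$. By \eqref{calc}, for small $\eps$,
\[
\re\langle\Sigma_0w,w\rangle\ge\|\Op(q_0^{1/2})w\|_{L^2}^2-C\eps\|\Lambda^kw\|_{L^2}^2\ge c_1\|\Lambda^kw\|_{L^2}^2
\]
with $c_1>0$. We fix $K$ so that the right side of \eqref{small2} is at most $c_1/2$. Since $\Sigma_1$ and $\Sigma_3$ are $\cO(\eps)$, \eqref{E1} follows for small $\eps$.

For $w=(w_0,w_1,w_2)$, write $B(w,w)=\sum_{\nu=0}^2w_\nu M_\nu w$. The operators $M_0=\kappa\Gamma(\nabla)$, $M_1=\partial_1$, $M_2=\partial_2$ are skew-adjoint and have constant coefficients. The self-adjoint operator $\Theta=\langle\nabla\rangle^{-k}\Sigma\langle\nabla\rangle^{-k}$ has standard order $0$, uniformly in $\eps$.

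The commutators $[\Theta,M_\nu]$ are uniformly bounded on $L^2$. This is clear for the scalar operators $M_1,M_2$. For $M_0$ we check that each $[\Sigma_i,M_0]$ has standard order $2k$. This holds for $\Sigma_0$, which is scalar, and for $\Sigma_2,\Sigma_3$, which have standard order $-1$. For $\Sigma_1$, the commutator of the symbols is a combination of the terms
\[
[\eps q_{ljj'},\Gamma(\xi)]=c^{-1}[q_{ljj'},a+i\cJ],
\]
which lie in $\sS^{2k}$ by \eqref{acomm}.

Let $y=\langle\nabla\rangle^kw$. By the first estimate in \eqref{comm} and $H^k\subset W^{1,\infty}$,
\[
2\re\langle\Sigma B(w,w),w\rangle=\sum_\nu\big\langle(\Theta w_\nu M_\nu-M_\nu w_\nu\Theta)y,y\big\rangle+O(\|w\|_{H^k}^3).
\]
The operator in parentheses equals $[\Theta,w_\nu]M_\nu+w_\nu[\Theta,M_\nu]+[w_\nu,M_\nu]\Theta$. By the second estimate in \eqref{comm}, its norm on $L^2$ is at most $C\|w\|_{W^{1,\infty}}$. This proves \eqref{E3}.
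\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $W$ be the maximal solution of \eqref{sym}, and put $w=W-W^a$. Then $w(0)=0$ and
\[
\partial_sw+Lw+\eps B(w,w)=O(\eps^N)\quad\text{in }H^k .
\]
Set $\cE=\langle\Sigma w,w\rangle$. By \eqref{E1}, $\|w\|_{H^k}\le C\eps^{-k}\cE^{1/2}$. Proposition~\ref{prop_energy} therefore gives
\[
\frac{\ud\cE}{\ud s}\le C\eps^2\cE+C\eps^{1-3k}\cE^{3/2}+C\eps^N\cE^{1/2}.
\]
As long as $\cE^{1/2}\le\eps^{3k+1}$, the second term is bounded by $C\eps^2\cE$. The Gr\"onwall inequality then yields
\[
\cE^{1/2}\le C\eps^{N-2}e^{C_1\eps^2s}
\]
for some $C_1\ge1$. Take $c_0=1/C_1$ and recall that $N=3k+5$. For $\eps^2s\le c_0\ln(1/\eps)$ we obtain $\cE^{1/2}\le C\eps^{3k+2}$, which improves the assumed bound when $\eps$ is small.

By continuity, $\|w\|_{H^k}\le\eps$ on this interval as long as $W$ exists. So $W$ stays bounded in $W^{1,\infty}$ and away from vacuum, and it extends to the whole interval. Since $\eps\le\delta$ and $\eps^2s=\delta t$, the interval covers $0\le t\le c_0\delta^{-1}\ln(1/\delta)$. Finally, Proposition~\ref{prop_app}(iii) shows that the exact solution satisfies
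\[
\|\rho-\rho_0\|_{H^k}+\|v-\sigma e^{-is}e^{-iT\cH}u_0\|_{H^k}\le C\eps(1+T)^2 .
\]
Dividing by $\sigma$ gives \eqref{approx}.
\end{proof}

\section{Proofs of Corollary~\ref{cor} and Theorem~\ref{thm2}}\label{sec5}

\begin{proof}[Proof of Corollary~\ref{cor}]
Formula \eqref{inertial} gives $\|\uin-e^{-it/\tau}u_0\|_{H^k}\le C\tau\le C\delta$. Taylor's formula and \eqref{group} give $\|(e^{-iT\cH}-1+iT\cH)u_0\|_{H^k}\le CT^2$. Together with \eqref{approx}, these prove \eqref{drift}.

Let $t_1$ be the largest multiple of $2\pi\tau$ in $[0,T/\delta]$. Then $\delta t_1\to T$ and $\uin(t_1)=u_0$. If $T$ is small, \eqref{drift} yields
\[
\|u(t_1)-u(0)\|_{L^2}\ge\frac T2\|\cH u_0\|_{L^2}-o(1).
\]
Since $\widetilde u_\delta(t_1)=\widetilde u_\delta(0)$, the triangle inequality gives \eqref{nonconv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The fields $\rho=1$, $u_*=\delta p_*'(x_1)e_2$, $S=S_*$ form a steady solution of \eqref{main}. We find the exact growth rate of its perturbations, and then pass to the nonlinear problem by interpolation, in the manner of \cite{FSV}.

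\medskip
\noindent\textbf{Step 1. Energy estimate with the rate $\lambda$}

\noindent Let $w=(\varpi,z,\theta)=(p-p_*,u-u_*,S-S_*)$ and $D=\partial_t+\delta p_*'\partial_2$. The pressure obeys $\partial_tp+u\cdot\nabla p+\gamma p\dv u=0$, and $\rho^{-1}=1+(\theta-\varpi/p_*)/\gamma+O(|w|^2)$. Hence
\begin{equation}\label{lin}
\left\{\begin{aligned}
&D\varpi+p_*'z_1+\gamma p_*\dv z=f_1,\\
&Dz+\delta^{-1}z^\perp+\nabla\varpi+\frac{p_*'}\gamma\Big(\theta-\frac\varpi{p_*}\Big)e_1+\delta p_*''z_1e_2=f_2,\\
&D\theta+\frac{p_*'}{p_*}z_1=f_3,
\end{aligned}\right.
\end{equation}
where $|f|\le C|w|(|w|+|\nabla w|)$ as long as $\|w\|_{L^\infty}$ is small. We use the norm
\[
\|w\|_*^2=\int\Big(\frac{\varpi^2}{\gamma p_*}+|z|^2+\frac{p_*\theta^2}\gamma\Big)\ud x,
\]
which is equivalent to the $L^2$ norm. In the energy identity for \eqref{lin}, the Coriolis term and all the linear terms containing $\varpi$ cancel. What remains is
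\[
\frac12\frac{\ud}{\ud t}\|w\|_*^2\le-\frac2\gamma\int p_*'\theta z_1\,\ud x+C\delta\|w\|_*^2+\|f\|_*\|w\|_* .
\]
The definition of $\lambda$ gives $\frac2\gamma|p_*'\theta z_1|\le\lambda(z_1^2+p_*\theta^2/\gamma)$. So every solution of \eqref{lin}, with any source $f$, satisfies
\begin{equation}\label{rate}
\frac{\ud}{\ud t}\|w\|_*\le(\lambda+C\delta)\|w\|_*+\|f\|_* .
\end{equation}

\noindent\textbf{Step 2. A wave packet growing at this rate}

\noindent Let $x_*$ be a point where the maximum defining $\lambda$ is attained. Fix a nonzero real $\zeta\in C_c^\infty(-1,1)$, and set
\[
\ell=\lceil\delta^{-2}\rceil,\qquad \phi=\ell\big(x_2-\delta p_*'(x_1)t\big),\qquad \mu(t)=\delta^{2m+1}e^{\lambda t},
\]
\[
\psi=-\mu(t)\,\ell^{-1}\delta^{-1/2}\zeta\Big(\frac{x_1-x_*}\delta\Big)\sin\phi .
\]
Then $D\phi=0$, $D\psi=\lambda\psi$ and $\mu(t_\delta)=\delta^4$. Define $w^a$ by
\[
z^a=p_*^{-1/\gamma}\nabla^\perp\psi,\qquad \varpi^a=\delta^{-1}p_*^{-1/\gamma}\psi,\qquad \theta^a=-\frac{p_*'}{\lambda p_*}z_1^a .
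\]
In $L^2$, $z_1^a$ is comparable to $\mu$, $\varpi^a$ is $O(\delta\mu)$, and $z_2^a$, $Dz_2^a$ are $O(\delta(1+t)\mu)$. At $t=0$ each derivative costs at most $C\ell$, so $\|w^a(0)\|_{H^m}\le C\delta$.

We insert $w^a$ into the left side of \eqref{lin}. The third line vanishes. The first line equals $\lambda\varpi^a$, since $\dv(p_*^{1/\gamma}z^a)=0$. In the second line,
\[
\delta^{-1}(z^a)^\perp+\nabla\varpi^a=\delta^{-1}\psi\nabla p_*^{-1/\gamma},\qquad
Dz_1^a+\frac{p_*'}\gamma\theta^a=\frac1\lambda\Big(\lambda^2-\frac{(p_*')^2}{\gamma p_*}\Big)z_1^a .
\]
Both expressions are $O(\delta\mu)$ in $L^2$, the second because $|x_1-x_*|\le\delta$ on the support of $\psi$. Thus $w^a$ solves \eqref{lin} with a source of size $O(\delta(1+t)\mu)$ in $L^2$.

\medskip
\noindent\textbf{Step 3. The nonlinear solution}

\noindent Take $w(0)=w^a(0)$. These data satisfy the bound in the theorem. Suppose that the conclusion fails. Then $\dv u$ is bounded, so no vacuum forms, and the solution exists on $[0,t_\delta]$ with $\|w\|_{H^3}\le2\delta^{-1}$.

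As long as $\|w-w^a\|_*\le\mu(t)$, we have $\|w\|_{L^2}\le C\mu(t)\le C\delta^4$, and hence
\[
\|w\|_{W^{1,\infty}}\le C\|w\|_{L^2}^{1/3}\|w\|_{H^3}^{2/3}\le C\delta^{2/3}.
\]
So $w-w^a$ solves \eqref{lin} with zero data and a source of size $O(\delta^{2/3}\mu)$. By \eqref{rate},
\[
\|w-w^a\|_*\le C\delta^{2/3}t_\delta\,\mu(t)=o(1)\,\mu(t).
\]
By continuity, this holds on all of $[0,t_\delta]$. The function $w^a$ contains only the frequencies $\pm\ell$ in $x_2$. Projecting onto them, we find
\[
\|w(t_\delta)\|_{H^3}\ge C^{-1}\ell^3\mu(t_\delta)\ge C^{-1}\delta^{-2}.
\]
For small $\delta$ this contradicts $\|w\|_{H^3}\le2\delta^{-1}$.
\end{proof}

\appendix
\section{Appendix}

\subsection{The averaged equations}
Write \eqref{scaled} for $V=(\rho,v)$ as
\[
(\partial_s+\cJ)V+\eps F(V)=0,\qquad F(V)=\big(\dv(\rho v),\ v\cdot\nabla v+\nabla\Phi(\rho)\big).
\]
In complex notation, $\cJ V=(0,iv)$, $\nabla=2\bar\partial$, $\dv v=2\re\partial v$, and $v\cdot\nabla=v\partial+\bar v\bar\partial$.

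On trigonometric polynomials in $s$, the kernel $\mathcal K$ of $\partial_s+\cJ$ consists of the functions $Y=(\varrho(x),e^{-is}A(x))$. Let $\bbE$ be the projection onto $\mathcal K$ that discards the other harmonics. Let $\cI$ be the inverse of $\partial_s+\cJ$ on the kernel of $\bbE$. Because the frequency does not depend on the wave vector, $\cI$ only divides harmonics by nonzero integer multiples of $i$.

For $Y\in\mathcal K$ with $\varrho>0$, the first component of $F(Y)$ contains only $e^{\pm is}$, and the second only $1$ and $e^{-2is}$. Hence $\bbE F(Y)=0$. Differentiating this identity within $\mathcal K$ gives
\begin{equation}\label{null}
\bbE F(Y)=\bbE F'(Y)Y'=\bbE F''(Y)[Y',Y'']=0\qquad(Y',Y''\in\mathcal K).
\end{equation}
We claim that
\begin{equation}\label{cubic}
\cC(Y):=-\bbE F'(Y)\,\cI F(Y)=\big(0,\ ie^{-is}\cH_\varrho A\big).
\end{equation}
Indeed, $-\cI F(Y)=(\widetilde\rho,\widetilde v)$, where
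\[
\widetilde\rho=-ie^{-is}\partial(\varrho A)+ie^{is}\bar\partial(\varrho\bar A),\qquad
\widetilde v=-ie^{-2is}A\partial A+U,\qquad U=i\bar A\bar\partial A+2i\bar\partial\Phi(\varrho).
\]
The mean in $s$ of the mass flux $\varrho\widetilde v+\widetilde\rho e^{-is}A$ is $i\bar\partial(\varrho|A|^2+2\varrho^\gamma/\gamma)$. This is the skew gradient of a real function, so its divergence is zero. This gives the first component of \eqref{cubic}.

In the second component, the coefficient of $e^{-is}$ is
\[
A\partial U-i\bar A\bar\partial(A\partial A)+U\partial A+\bar U\bar\partial A-2i\bar\partial\big(\Phi'(\varrho)\partial(\varrho A)\big).
\]
Its terms of degree three in $A$ are
\[
iA\partial(\bar A\bar\partial A)-i\bar A\bar\partial(A\partial A)+i\bar A\,\bar\partial A\,\partial A-iA\,\partial\bar A\,\bar\partial A=0 .
\]
Since $2i\bar\partial\Phi=\nabla^\perp\Phi$ and $2i\partial\bar\partial\Phi=\frac i2\Delta\Phi$, the remaining terms add up to $i\cH_\varrho A$. This proves \eqref{cubic}.

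By ellipticity, $\|A\|_{H^{2j}}$ is equivalent to $\|\cH^jA\|_{L^2}+\|A\|_{L^2}$ when $m$ is large compared with $j$. Since $\cH$ is self-adjoint on $L^2(\rho_0\,\ud x)$, it follows that
\begin{equation}\label{group}
\sup_{T\in\mathbb R}\|e^{-iT\cH}\|_{H^{2j}\to H^{2j}}\le C(j,M,\gamma).
\end{equation}

\subsection{Proof of Proposition~\ref{prop_app}}
We look for a formal solution $\sum_j\eps^jV_j(T,s,x)$, where $V_j=Y_j+Z_j$ is a trigonometric polynomial in $s$, $Y_j=(\varrho_j,e^{-is}A_j)\in\mathcal K$, $\bbE Z_j=0$, and $Z_0=0$. Let $\sum_j\eps^jF_j$ be the Taylor series of $F(\sum_j\eps^jV_j)$. With terms of negative index set to zero, the equations are
\begin{equation}\label{hier}
Z_j=-\cI\big(\partial_TZ_{j-2}+(1-\bbE)F_{j-1}\big)\quad(j\ge1),\qquad \partial_TY_j+\bbE F_{j+1}=0\quad(j\ge-1).
\end{equation}
The first equation determines $Z_j$ from $Y_0,\dots,Y_{j-1}$. In particular $Z_1=-\cI F(Y_0)$. By \eqref{null}, the second equation holds for $j=-1$, and for $j\ge0$ it does not involve $Y_{j+1}$.

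For $j=0$ it reads $\partial_TY_0+\cC(Y_0)=0$. By \eqref{cubic}, the solution with the prescribed data is
\[
Y_0=\big(\rho_0,\ \sigma e^{-is}e^{-iT\cH}u_0\big).
\]
For $j\ge1$, the part of $Z_{j+1}$ that contains $Y_j$ is $-\cI F'(Y_0)Y_j$. Using \eqref{null} again, the part of $\bbE F_{j+1}$ that contains $Y_j$ is
\[
-\bbE F'(Y_0)\,\cI F'(Y_0)Y_j+\bbE F''(Y_0)[Z_1,Y_j]=\cC'(Y_0)Y_j .
\]
By \eqref{cubic}, the equation for $Y_j$ is therefore triangular:
\begin{equation}\label{tri}
\partial_T\varrho_j=\varphi_j,\qquad
\partial_TA_j+i\cH A_j=\widetilde\varphi_j-i\frac{\ud}{\ud\theta}\Big|_{\theta=0}\cH_{\rho_0+\theta\varrho_j}A_0 .
\end{equation}
The sources $\varphi_j,\widetilde\varphi_j$ are polynomials in the earlier profiles and finitely many of their derivatives, with coefficients that are smooth functions of $\rho_0$. We solve \eqref{tri} with the data $Y_j=-Z_j$ at $T=s=0$.

Each step loses finitely many derivatives. So if $m$ is large in terms of $r$ and $N$, induction with \eqref{group} and Duhamel's formula shows that $V_j$ and $\partial_TV_j$, $j\le N$, are $O((1+T)^{C_j})$ in $H^{r+1}$. More precisely, $Y_0$, $\partial_TY_0$, $Z_1$, $\varphi_1$ and $\widetilde\varphi_1$ are bounded uniformly in $T$. Hence $\varrho_1=O(1+T)$ and $A_1=O((1+T)^2)$.

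Define
\[
(\rho^a,v^a)=\sum_{j=0}^N\eps^jV_j(\eps^2s,s,x),\qquad
\underline n=\frac1\kappa\Big(\sum_{j=0}^N\eps^j\varrho_j\Big)^\kappa,\qquad A=\sum_{j=0}^N\eps^jA_j .
\]
The initial data are attained exactly. For $T\le\ln(1/\eps)$, the product of $\eps$ with any fixed power of $1+T$ tends to zero. This gives the positivity of $\rho^a$, as well as (ii) and (iii). By \eqref{hier} and Taylor's formula, the residual in \eqref{scaled} is $O(\eps^{N+1}(1+T)^C)=O(\eps^N)$. Passing from $\rho$ to $n$ multiplies its first component by $(\rho^a)^{\kappa-1}$. This proves (i). \qed

\end{document}
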